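# Inapproximability of the Secrecy Sum Capacity in Large MISO Broadcast Channels with Confidential Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the secrecy sum capacity of the Gaussian MISO broadcast channel with confidential messages cannot be computed, even to within a fixed positive amount per user. There are absolute constants $t,c>0$ and an algorithm that turns any Turing machine into a channel with single-antenna users. The secrecy sum capacity per user is at least $t+c$ if the machine halts, and at most $t$ otherwise. The gains come from a fixed finite set of rationals, and the power per user is fixed. The gap survives every perturbation of the channel matrix that is small in operator norm, so large Rician systems admit no computable deterministic equivalent for the capacity. An error of two bits per user is always attainable, so the optimal order of the error is linear in the number of users. The converse holds for all codes. It rests on an additive secret-sharing construction that makes the ordinary sum-rate count one quantity arbitrarily many times.

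## I. Introduction

In the MISO broadcast channel with confidential messages (BCC), a base station with $M$ antennas serves $K$ single-antenna users, and each message must stay hidden from all the other users together. The model descends from the wiretap channel [2], [3]. Geraci, Couillet, Yuan, Debbah and Collings [1] found the large-system secrecy sum-rate of regularized channel inversion (RCI) and compared it with two upper bounds. Behind that comparison lies the question of what the secrecy sum capacity is.

The neighboring problems all have explicit answers. The capacity is known for one confidential message [4] and for two [5], [6]. It is also known for any number of users when there is no secrecy constraint [7], or when the only eavesdropper is external [8]. In each case Gaussian signaling is optimal and the answer is a finite-dimensional optimization. This suggests that the $K$-user BCC should have a similar formula, at least asymptotically per user. We prove that it does not.

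The closest earlier work is by Wydaeghe [10], who derived from $\mathrm{MIP}^*=\mathrm{RE}$ [9] that Gaussian interference channels and relay networks have uncomputable capacities. We use his four-answer form of that theorem. His construction also has pairs of signals on complementary subspaces, with cross links that encode a graph. The passage from games to graphs comes from [11], [12].

The converse in [10] needs inputs that are independent, or whose dependence is costly in rate. A base station can correlate its signals and cancel interference in advance, which is why the broadcast channel without secrecy is tractable. A different mechanism is therefore needed here.

The contributions are as follows.

- We prove that the secrecy sum capacity of the MISO BCC cannot be approximated to within a fixed amount per user, and that this holds on open sets of channels and in large Rician systems.
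- We show that secrecy creates conflicts which no precoder can remove. Every near-optimal code on a suitable channel yields matrices that nearly satisfy prescribed orthogonality relations.
- We show that additive secret sharing lets the unweighted sum-rate force the base station to transmit Gaussian noise that it cannot exploit.

Section II gives the model. Section III states the main result. Section IV constructs the channels, Section V bounds their sum capacity, and Section VI concludes. The longer proofs are in the appendices.

Logarithms are natural. For a random vector with $n$ real coordinates per antenna we write $\|X\|^2=\mathbb E|X|^2/n$, with the matching inner product. The MMSE is normalized in the same way. For a random $n\times n$ matrix, $\tau(D)=\mathbb E\operatorname{tr}D/n$ and $\|D\|_2^2=\tau(D^TD)$. The subscript $-k$ denotes all indices other than $k$.

## II. System Model

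### A. MISO Broadcast Channel with Confidential Messages

The outputs are $\mathbf y=\mathbf H\mathbf x+\mathbf n$. The matrix $\mathbf H\in\mathbb C^{K\times M}$ is known to everyone, and the noises are independent $\mathcal{CN}(0,1)$. A stochastic encoder maps independent uniform messages $W_1,\dots,W_K$ to a block of inputs with average power at most $P$.

As in [1], user $k$ must decode $W_k$ with vanishing error probability. The leakage $I(W_k;\mathbf y_{-k})$, divided by the block length, must also vanish. The supremum of the achievable sum-rates is $C_s(\mathbf H,P)$.

We measure rates in nats per real dimension; multiplying by $2/\log 2$ gives bits per channel use. After scaling, $n/2$ channel uses are $n$ real dimensions with unit noise variance and power $P$ per dimension. A real matrix $\mathbf H$ acts as $\mathbf H\otimes I_n$. A complex perturbation acts as a real operator with the same operator norm.

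### B. Achievable Secrecy Sum-Rates

The first bound is the $K$-user form of the inner bound in [17].

**Proposition 1.** Let $\mathbf x$ be an input over a block of $d$ real dimensions, with $d$ even and power less than $P$. Let $u_1,\dots,u_K$ be jointly Gaussian with $\mathbf x$ and independent of the noise. Then

$$C_s\ge\frac1d\sum_k\big[I(u_k;y_k)-I(u_k;u_{-k},\mathbf y_{-k})\big]^+.$$

*Proof:* See Appendix A. ∎

The next bound is elementary and serves only to calibrate the main result. Its choice of $u_k$ follows [19]. For $\mathbf x\sim\mathcal{CN}(0,\mathbf S)$, let $v_k(\mathbf S)$ be the conditional variance of $(\mathbf{Hx})_k$ given $\mathbf y_{-k}$.

**Proposition 2.** The computable quantity $\bar C=\max_{\operatorname{tr}\mathbf S\le P}\sum_k\frac12\log(1+v_k(\mathbf S))$ satisfies $\bar C-K\log2\le C_s\le\bar C$.

*Proof:* Up to $o(n)$, we have $nR_k\le h(y_k|\mathbf y_{-k})-h(n_k)$. Linear prediction of $y_k$ gives the upper bound, with $\mathbf S$ the average second-moment matrix of the input.

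For the lower bound, take $\mathbf u=\mathbf{Hx}+\mathbf n'$ with $\mathbf n'$ an independent copy of the noise. Then $\operatorname{Var}(u_k|y_k)\le2$. A second copy of $\mathbf y_{-k}$ at most halves a conditional variance, so $\operatorname{Var}(u_k|u_{-k},\mathbf y_{-k})\ge(1+v_k)/2$. Apply Proposition 1. ∎

## III. Large System Analysis

### A. The Capacity per User

**Theorem 1.** There are positive rationals $t,c,\xi,p$, a finite set $\mathcal A\subset\mathbb Q$, and an algorithm with the following property. Given a Turing machine, the algorithm outputs a matrix $\mathbf H\in\mathcal A^{K\times M}$ with $M\le K\le2M$. For every $j\ge1$ and every complex $\mathbf H'$ with $\|\mathbf H'-I_j\otimes\mathbf H\|_{\rm op}\le\xi$,

$$\frac{C_s(\mathbf H',pjK)}{jK}\ \begin{cases}\ \ge t+c&\text{if the machine halts on empty input},\\ \ \le t&\text{otherwise.}\end{cases}$$

*Proof:* See Section V-C. ∎

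**Corollary 1.** No algorithm approximates $C_s$ to within $cK/3$ on all rational channels. Every computable lower or upper bound on $C_s$ misses it by more than $cK/2$ on channels with arbitrarily many users.

*Proof:* Otherwise we could separate the two cases of Theorem 1 for a sufficiently large $j$, and so decide the halting problem. ∎

*Remark 1.* The best sum-rate of RCI, or of arbitrary linear precoding, is computable. So is the best sum-rate in Proposition 1 when $d$ and the dimensions of the $u_k$ are bounded by a computable function of the channel. In each case the exponential of the sum-rate is semialgebraic in the parameters, and the Tarski–Seidenberg theorem applies. All these schemes, including Gaussian dirty-paper coding, therefore lose a fixed amount per user on some channels.

### B. Rician Channels

Let $\mathbf G_j$ be a $jK\times jM$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries, and set

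$$\mathbf H_j=I_j\otimes\mathbf H+\frac{\xi}{4\sqrt{jM}}\,\mathbf G_j .$$

This is a large system with fixed load, a periodic line-of-sight part and i.i.d. scattering.

**Corollary 2.** Almost surely, for all large $j$, the capacity per user $C_s(\mathbf H_j,pjK)/(jK)$ satisfies the dichotomy of Theorem 1. Hence no deterministic equivalent for it can be computed from $\mathbf H$.

*Proof:* Since $K\le 2M$, Gaussian concentration and the Borel–Cantelli lemma give $\|\mathbf G_j\|_{\rm op}\le4\sqrt{jM}$ for all large $j$. ∎

## IV. Channel Construction

We first encode the machine in a graph. We then encode the graph in an idealized channel, and finally realize that channel inside a MISO BCC.

### A. A Graph of Orthogonality Constraints

A *test* consists of a question $x$ for one player, a question $y$ for the other, and a set of losing answer pairs in $\{1,\dots,4\}^2$. The two players' question sets are disjoint. A *strategy* assigns to each question four orthogonal projections $\Pi_{x,1},\dots,\Pi_{x,4}$ that sum to the identity, all on one finite-dimensional space. Its *loss* on a list of tests is the average, over the list, of the sum of $\tau(\Pi_{x,\alpha}\Pi_{y,\alpha'})$ over the losing pairs.

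**Theorem 2** ([10, Lemma 6], based on [9]). From a Turing machine one can compute a nonempty list of tests. If the machine halts, some real strategy has loss zero. Otherwise every strategy has loss at least $10^{-4}$.

**Proposition 3.** There are absolute constants $\Delta$ and $\delta_0\in(0,1)$ such that, from a Turing machine, one can compute a graph $(\mathcal V,\mathcal E)$ of degree at most $\Delta$ with weights $w_v\in\{1,2\}$. This graph, and every disjoint union of copies of it, has the following properties.

(a) If the machine halts, there are real orthogonal projections $\Pi_v$ with $\Pi_u\Pi_v=0$ on every edge and $\sum_vw_v\tau(\Pi_v)=\frac58|\mathcal V|$.

(b) If it does not halt, no random real symmetric matrices $D_v$, of any common size, satisfy

$$D_v\preceq I,\qquad\tau(D_v^2)\le\tau(D_v),\qquad\sum_{uv\in\mathcal E}|\tau(D_uD_v)|\le\delta_0|\mathcal V|,\qquad\sum_vw_v\tau(D_v)\ge\big(\tfrac58-\delta_0\big)|\mathcal V|.\tag{1}$$

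*Proof:* See Appendix B. ∎

### B. The Masked Channel

Give each vertex $v$ a partner $v'$. Let $\mathcal L$ be the set of vertices and partners, and let $N=|\mathcal L|=2|\mathcal V|$. Order the vertices, and let $\Delta_v$ be the number of neighbors $u<v$.

Fix a rational $0<\varepsilon\le\Delta^{-1/2}$, a positive integer $r$ and a rational $\lambda>1$. Define an $N\times N$ matrix $B$ whose only nonzero entries are among

$$B_{uv}=\frac{2\varepsilon}{1+\Delta_v\varepsilon^2}\quad(uv\in\mathcal E,\ u<v),\qquad B_{v'v}=\frac{1-\Delta_v\varepsilon^2}{1+\Delta_v\varepsilon^2},\qquad B_{vv'}=1.$$

Its diagonal is zero, each column $b_\ell$ has unit norm, and each row and column has at most $\Delta+1$ nonzero entries. Let $A=\operatorname{diag}(a_\ell)$, where $a_v=\lambda^{r+w_v}$ and $a_{v'}=\lambda^r$. Put $\eta=1-\lambda^{-2r}$.

Let $W=(W_\ell)_{\ell\in\mathcal L}$ be finite-valued, and let $X=(X_\ell)$ with $X_\ell\in\mathbb R^n$ have finite second moment. Their joint law is arbitrary. Let the *mask* $Z$ be standard Gaussian and independent of $(W,X)$. The *masked channel* is

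$$O=BX+Z,\qquad Y=AX+O.\tag{2}$$

User $\ell$ observes $Y_\ell$, and its eavesdropper observes $E_\ell=(O,X_{-\ell},W_{-\ell})$. Define

$$\iota_\ell=\tfrac1nI(W_\ell;Y_\ell),\qquad\gamma_\ell=\tfrac1nI(W_\ell;E_\ell).$$

At high power, a user obtains secrecy rate $\log a_\ell$ on each dimension that is free of interference. If $v$ uses the range of $\Pi_v$ and $v'$ uses its complement, Proposition 3(a) gives the total $(r+\frac58)|\mathcal V|\log\lambda$. Without such projections, this total cannot be approached.

**Proposition 4.** One can fix absolute constants $\varepsilon,r,\lambda$, with all $a_\ell\le2$, so that the following holds. If the machine does not halt, then no $n$ and no $(W,X)$ satisfy both

$$\sum_\ell\gamma_\ell\le\eta^2|\mathcal V|\qquad\text{and}\qquad\sum_\ell\iota_\ell\ge\Big(r+\frac58-\frac{\delta_0}2\Big)|\mathcal V|\log\lambda.\tag{3}$$

*Proof:* See Appendix C. ∎

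The conflict on an edge $u<v$ comes from $B_{uv}\ne B_{vu}$. Each eavesdropper can produce a slightly noisier imitation of its target's output. The noise in the imitation of $Y_v$ is correlated with the noise in $Y_u$, while the noise in the imitation of $Y_u$ is independent of that in $Y_v$. Secrecy requires an orthogonality relation under both correlations, which forces the two users into nearly orthogonal subspaces.

### C. Enforcing the Mask by Secret Sharing

Let $\sigma$ be the reciprocal of a large integer, and let $L=\sigma^{-7}$. The base station has $M=(L+1)N$ antennas. We write its input as $\mathbf x=(G,\sigma^2X,\sigma^6F)$, with entries $G_\ell$, $X_\ell$ and $F_{\ell,2},\dots,F_{\ell,L}$. Set

$$U=BX+G,\qquad V=AX+U,\qquad T=U+\sigma^4V,\tag{4}$$

and split $T_\ell$ into $L$ additive shares,

$$Q_{\ell,1}=T_\ell-\sum_{i\ge2}F_{\ell,i},\qquad Q_{\ell,i}=F_{\ell,i}\quad(i\ge2).$$

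For each $\ell\in\mathcal L$ there are $L+5$ single-antenna users, with independent noises.

| Users | Signal | Noise standard deviation |
|---|---|---|
| one data user | $V_\ell$ | $\sigma$ |
| four monitors | $U_\ell$ | $2\sigma^3$ |
| $L$ guards | $Q_{\ell,i}$ | $\sigma^{11}$ |

Dividing each output by its noise level defines $\mathbf H$, with $K=(L+5)N$. The power is $P=(1+\sigma^2)N$. We also put

$$q=1+\sigma^4-\sigma^6,\qquad R_0=\tfrac12\log(\sigma^{-16}q).$$

A guard's rate depends on the uncertainty about $T_\ell$ that the monitors and data users leave. This uncertainty is largest when $G$ is Gaussian and independent of $X$. One guard loses far too little to deter the base station from dropping the mask. But the other $L-1$ shares need not reveal anything about $T_\ell$, so all $L$ guards draw secrecy from the same uncertainty, and the sum-rate counts it $L$ times.

## V. Bounds on the Secrecy Sum Capacity

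Throughout this section, $\mathbf H'$ is within operator distance $\xi$ of $\mathbf H$. Constants in $O(\cdot)$ are absolute, and those in $O_\sigma(\cdot)$ depend only on $\sigma$. Neither depends on the graph or on the block length. We take $\sigma$ small, and then $\xi$ small in terms of $\sigma$.

### A. Achievability

**Proposition 5.** If the machine halts, then

$$C_s(\mathbf H',P)\ge LNR_0+\big(r+\tfrac58\big)|\mathcal V|\log\lambda-O(\sigma)N.$$

*Proof:* Take the projections of Proposition 3(a) in an even dimension $d$, doubling the dimension if necessary. Put $\Pi_{v'}=I-\Pi_v$. Choose independent centered Gaussian vectors $X_\ell$, $G_\ell$ and $F_{\ell,i}$ with covariances $\sigma^{-1}\Pi_\ell$, $I$ and $\sigma^{-2}I$. The power is at most $(1+2\sigma^3)N<P$.

In Proposition 1, assign to data user $\ell$ the coordinates of $X_\ell$ in the range of $\Pi_\ell$. Assign $Q_{\ell,i}$ to guard $(\ell,i)$, and nothing to the monitors. First let $\mathbf H'=\mathbf H$.

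*Data users.* If $B_{\ell m}\ne0$, then $\Pi_\ell\Pi_m=0$. Projecting onto the range of $\Pi_\ell$ therefore removes all interference and leaves the SNR $a_\ell^2/(\sigma(1+\sigma^2))$.

The eavesdropper is given $X_{-\ell}$, $F$ and $T$. With $A'=\sigma^4A/(1+\sigma^4)$, we have

$$T/(1+\sigma^4)=(B+A')X+G=U+A'X.$$

Through $T$ it sees $X_\ell$ with squared gain $1+a_\ell'^2$. Given $T$ and $X_{-\ell}$, the only other outputs that depend on $X_\ell$ are those of the four monitors of $\ell$. They add $a_\ell'^2\sigma^{-6}$, so the total squared gain is $1+O(\sigma^2)$.

The rate of data user $\ell$ is thus at least $\tau(\Pi_\ell)(\log a_\ell-O(\sigma))$. These rates sum to at least $(r+\frac58)|\mathcal V|\log\lambda-O(\sigma)N$.

*Guards.* Change $Q_{\ell,i}$ by one unit while holding the other auxiliary variables fixed. Then $G_\ell$, $U_\ell$ and $V_\ell$ change by $1/(1+\sigma^4)$, and at most one entry of $F$ changes by one. The conditional precision of $Q_{\ell,i}$ at its eavesdropper is therefore at most

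$$\frac{1+\sigma^{-2}+\sigma^{-6}}{(1+\sigma^4)^2}+\sigma^2\le\sigma^{-6}\big(q^{-1}+\sigma^8\big).$$

Its conditional variance at the guard is at most $\sigma^{22}$. Each guard has rate at least $R_0-\sigma^8$, and together they have at least $LNR_0-\sigma N$.

*Perturbation.* Write $\mathbf x=\mathbf W\mathbf u$, and let $\Sigma$ be the covariance of the auxiliary vector $\mathbf u$. Since degrees are bounded, $\mathbf H$, $\mathbf W$, $\Sigma$ and $\Sigma^{-1}$ have operator norms $O_\sigma(1)$.

The precision of $u_k$ at its eavesdropper is $(\Sigma^{-1})_{kk}+\mathbf W_k^T\mathbf H_{-k}^T\mathbf H_{-k}\mathbf W_k$. The covariance of $u_k$ given $y_k$ is a Schur complement of the covariance of $(u_k,y_k)$. These matrices have eigenvalues bounded above and below in terms of $\sigma$, and they change by $O_\sigma(\xi)$ in operator norm. Each rate therefore changes by $O_\sigma(\xi)$, and the sum changes by at most $\sigma N$. ∎

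### B. Converse

We use two standard facts about a density $\mu$ with finite second moment and finite Fisher information $J(\mu)=\int|\nabla\log\mu|^2d\mu$. Let $\mathsf W_2$ be the quadratic Wasserstein distance. The inequalities of Talagrand and Gross give

$$\mathsf W_2^2\big(\mu,\mathcal N(0,I)\big)\le\int|\nabla\log\mu(x)+x|^2\,d\mu.\tag{5}$$

The HWI inequality for Lebesgue measure gives, for every density $\mu'$ with finite second moment,

$$h(\mu')-h(\mu)\le\mathsf W_2(\mu,\mu')\sqrt{J(\mu)}.\tag{6}$$

See [16] for both. Transferring entropies along a coupling in this way follows Polyanskiy and Wu [15].

**Proposition 6.** If the machine does not halt, then

$$C_s(\mathbf H',P)\le LNR_0+\Big(r+\frac58-\frac{\delta_0}4\Big)|\mathcal V|\log\lambda.$$

*Proof:* Suppose a sequence of codes achieves a larger sum-rate. Take the block length $n$ so large that the Fano and leakage terms are negligible. Let $W$ denote the messages of the data users.

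*Step 1: the outputs have the form of the masked channel.* Let $V$ be the data users' noiseless signals under $\mathbf H'$. Let $U_\ell$ be the average of the four monitors' noiseless signals. The data users' outputs and the averaged monitor outputs are

$$Y=V+\sigma Z_1,\qquad O=U+\sigma^3Z_2,$$

with independent standard Gaussian $Z_1,Z_2$. Redefine $T=U+\sigma^4V$ and $G=U-BA^{-1}(V-U)$, and let $Q_{\ell,i}$ be the guards' noiseless signals under $\mathbf H'$. For $\mathbf H'=\mathbf H$ these agree with Section IV-C. In general,

$$\|G\|\le\sqrt P+O_\sigma(\xi)\sqrt N,\qquad\sum_iQ_{\ell,i}=T_\ell+e_\ell,\qquad\|e\|=O_\sigma(\xi)\sqrt N.$$

Put $\hat X=A^{-1}(Y-O)$ and $\hat G=O-B\hat X$. Then (2) holds exactly with $(\hat X,\hat G)$ in place of $(X,Z)$. Moreover,

$$\hat G-G=\sigma^3Z_2-BA^{-1}(\sigma Z_1-\sigma^3Z_2).\tag{7}$$

This difference is independent of $G$. It has norm at most $2\sigma\sqrt N$, since $B$ has unit columns. Hence $\|\hat G\|^2\le(1+6\sigma^2)N$.

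*Step 2: distance from a Gaussian mask.* Let $\nu=Z_1/\sigma+Z_2/\sigma^3$. Shifting $\hat G$ with $\hat X$ fixed shifts $Y$ and $O$ by the same amount. The score of $\hat G$ given $(\hat X,W)$ is therefore

$$\psi=-\mathbb E[\nu\,|\,Y,O,W].$$

By (7), $\langle\psi,\hat G\rangle=-\langle\nu,\hat G\rangle=-N$. With $\bar J=\|\psi\|^2/N$, we obtain

$$\delta:=\|\psi+\hat G\|^2/N\le\bar J-1+6\sigma^2.\tag{8}$$

Since $O+\sigma^4Y=T+\sigma^6\nu$, we also have

$$\operatorname{mmse}(T|Y,O,W)=\sigma^{12}\big(\|\nu\|^2-\|\psi\|^2\big)=N\sigma^6\big(1+\sigma^4-\sigma^6\bar J\big).\tag{9}$$

*Step 3: the sum-rate forces $\delta$ to be small.* The eavesdropper of a guard sees $Y$, $O$ and the other guards' outputs, and it can decode $W$. It can predict the guard's output by subtracting the other $L-1$ outputs of the group from $\mathbb E[T_\ell|Y,O,W]$. The mean square error is at most

$$\big(\operatorname{mmse}(T_\ell|Y,O,W)^{1/2}+\|e_\ell\|\big)^2+L\sigma^{22}.$$

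The guard's rate is at most half the logarithm of this error divided by $\sigma^{22}$. By Jensen's inequality, (8) and (9), the guards' sum-rate is at most

$$\frac{LN}2\log\Big[\sigma^{-16}\big(q+\sigma^6(7\sigma^2-\delta)\big)\Big]\le LNR_0+4\sigma N-\frac{\delta N}{4\sigma}.\tag{10}$$

A monitor's rate is at most $\frac1n[I(W_k;y_k)-I(W_k;y_{k'})]$, where $k'$ is another monitor in its group. Their signals differ only through the perturbation, and their Fisher information is at most one per dimension. By (6) and the Cauchy–Schwarz inequality, the monitors' rates sum to $O(\xi)N\le\sigma N$.

Finally, $\|V\|^2=O(\sigma^{-4})N$, so the data users' sum-rate is $O(N\log(1/\sigma))$. Combining these bounds with the assumed sum-rate gives

$$\delta=O\big(\sigma\log(1/\sigma)\big),\qquad\sum_{\ell\in\mathcal L}R_\ell\ge\Big(r+\frac58-\frac{\delta_0}4\Big)|\mathcal V|\log\lambda-6\sigma N,\tag{11}$$

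where $R_\ell$ is the rate of data user $\ell$.

*Step 4: replacing the mask.* Apply (5) conditionally on $(\hat X,W)$. This gives a standard Gaussian $Z$, independent of $(\hat X,W)$, with $\|\hat G-Z\|^2\le\delta N$.

Let $\mathcal I\subset\mathcal L$, and let $f$ and $C$ be functions of $(\hat X,W)$. The score of $f+\hat G_{\mathcal I}$ given $C$ is a conditional expectation of $\psi_{\mathcal I}$. Applying (6) in both directions yields

$$\frac1n\big|h(f+\hat G_{\mathcal I}|C)-h(f+Z_{\mathcal I}|C)\big|\le\big(\|\psi_{\mathcal I}\|+|\mathcal I|^{1/2}\big)\,\|\hat G_{\mathcal I}-Z_{\mathcal I}\|.\tag{12}$$

Consider the masked channel with input $(W,\hat X)$ and mask $Z$. For $\iota_\ell$, apply (12) with $\mathcal I=\{\ell\}$ to $h(Y_\ell)$ and $h(Y_\ell|W_\ell)$.

For $\gamma_\ell$, let $\mathcal I$ be the support of $b_\ell$. In the masked channel the other entries of $O$ are known functions of $\hat X_{-\ell}$ plus independent noise. Therefore

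$$n\gamma_\ell=I(W_\ell;\hat X_{-\ell},W_{-\ell})+h(O_{\mathcal I}|\hat X_{-\ell},W_{-\ell})-h(O_{\mathcal I}|\hat X_{-\ell},W).$$

In the actual channel the right side is $o(n)$. Indeed, the other users can compute $(O,\hat X_{-\ell})$ and decode $W_{-\ell}$.

Each index lies in $O(1)$ of the sets $\mathcal I$, and $\|\psi\|\le\sqrt{\delta N}+\|\hat G\|=O(\sqrt N)$. By the Cauchy–Schwarz inequality, the errors in (12) sum to $O(\sqrt\delta)N$. Hence, up to terms that vanish as $n\to\infty$,

$$\sum_\ell\gamma_\ell\le O(\sqrt\delta)N,\qquad\sum_\ell\iota_\ell\ge\sum_\ell R_\ell-O(\sqrt\delta)N.$$

By (11), a sufficiently small absolute $\sigma$ gives (3). This contradicts Proposition 4. ∎

### C. Proof of Theorem 1

Fix $\varepsilon,r,\lambda$ by Proposition 4. Fix $\sigma$ so that Proposition 6 holds and the loss $O(\sigma)N$ in Proposition 5 is at most $\frac18\delta_0|\mathcal V|\log\lambda$. Then fix $\xi$.

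All these constants are absolute. The entries of $\mathbf H$ thus lie in a fixed finite set of rationals, and $P/K$ is a fixed rational $p$. Since $K=2(L+5)|\mathcal V|$, the two bounds divided by $K$ are absolute constants. They differ by at least $\delta_0\log\lambda/(16(L+5))$, so we can choose rationals $t<t+c$ between them.

Applied to $j$ disjoint copies of the graph, the construction gives $I_j\otimes\mathbf H$, up to a reordering of users and antennas. ∎

## VI. Conclusion

The secrecy sum capacity of the MISO BCC can be computed to within two bits per user, but not to within some smaller absolute constant per user. This rules out a computable exact formula, and also a computable deterministic equivalent valid for all Rician channels. No family of precoders with a computable optimum is asymptotically optimal on all channels.

The constant $c$ is extremely small, and we have not tried to optimize it. The line-of-sight matrices are highly structured. The result therefore does not exclude a closed-form limit for the i.i.d. Rayleigh ensemble of [1], or a formula for a fixed number of single-antenna users.

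## Appendix A: Proof of Proposition 1

We follow the random binning method of [18]. Replace $u_k$ by a constant for every user whose term is not positive; this can only increase the other terms. Quantize the remaining $u_k$ finely. The first mutual information in each term converges, and the second can only decrease.

Take many i.i.d. blocks. Randomly bin each sequence $u_k$ into a pair $(W_k,\Phi_k)$, with rates per block satisfying

$$\tilde R_k>H(u_k|y_k),\qquad R_k+\tilde R_k<H(u_k|u_{-k},\mathbf y_{-k}),$$

where $\tilde R_k$ is the rate of $\Phi_k$. By the Slepian–Wolf theorem, $W_k$ can be decoded from $\Phi_k$ and $y_k$. By the leftover hash lemma, $(W_k,\Phi_k)$ is asymptotically uniform and independent of $(u_{-k},\mathbf y_{-k})$ in total variation. Fix binnings with both properties. Applying the second property for each $k$ in turn shows that the whole tuple $(W,\Phi)$ is asymptotically uniform.

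Now draw $(W,\Phi)$ exactly uniformly, and draw the input from its conditional law given $(W,\Phi)$. Replace inputs of power above $P$ by zero. These changes vanish in total variation.

By averaging, some fixed value of $\Phi$ has vanishing error probability and vanishing total variation leakage for all users. The latter implies vanishing normalized information leakage. ∎

## Appendix B: Proof of Proposition 3

*Construction.* Each test has two *slots*, one for each of its questions. Let $x(s)$ be the question in slot $s$. Following [13], join the slots of each question by an expander. There are absolute $\Delta_0,C_0$ such that every finite set carries a graph of degree at most $\Delta_0$ with

$$\sum_s\|f_s-\bar f\|^2\le C_0\sum_{s\sim s'}\|f_s-f_{s'}\|^2\tag{13}$$

for all Hilbert-space-valued $f$ with mean $\bar f$ [20]. Such a graph can be found by search.

For each slot $s$ and answer $\alpha$, create a vertex $(s,\alpha)$ of weight two and a vertex $(s,\alpha)^c$ of weight one. Join the following pairs:

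- $(s,\alpha)$ and $(s,\alpha)^c$;
- $(s,\alpha)$ and $(s',\alpha')$, if $\alpha\ne\alpha'$ and either $s=s'$ or $s\sim s'$;
- the two vertices of each losing pair in each test.

The degree is bounded. A disjoint union of copies arises from repeating the list with fresh questions, which preserves Theorem 2.

*Part (a).* Take a real strategy with loss zero. Assign $\Pi_{x(s),\alpha}$ to $(s,\alpha)$ and $I-\Pi_{x(s),\alpha}$ to $(s,\alpha)^c$. For projections, $\tau(\Pi\Pi')=0$ implies $\Pi\Pi'=0$, so all edge relations hold. Each slot has eight vertices and contributes $2+3=5$ to the weighted sum.

*Part (b).* Suppose (1) holds. Each slot has five cliques: its four answers, and the four pairs $\{(s,\alpha),(s,\alpha)^c\}$. Vertex $v$ lies in $w_v$ of these cliques. Expanding the squares and using (1) gives

$$\sum_{\text{cliques }\mathcal K}\Big\|I-\sum_{v\in\mathcal K}D_v\Big\|_2^2\le\frac58|\mathcal V|-\sum_vw_v\tau(D_v)+2\delta_0|\mathcal V|\le3\delta_0|\mathcal V|.$$

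For families indexed by slots, expander edges or tests, write $\approx$ when the squared distances sum to $o(1)|\mathcal V|$. Here $o(1)\to0$ as $\delta_0\to0$, uniformly in the machine and the matrix size.

Let $P_{s,\alpha}$ be the positive part of $D_{(s,\alpha)}$, so that $0\preceq P_{s,\alpha}\preceq I$. We have $D_{(s,\alpha)}\approx I-D_{(s,\alpha)^c}\succeq0$. The positive part is the nearest positive semidefinite matrix, so $P_{s,\alpha}\approx D_{(s,\alpha)}$. In particular, $\sum_\alpha P_{s,\alpha}\approx I$.

Also $\|D_v\|_2\le1$, and $\|PP'\|_2^2\le\tau(PP')$ for positive contractions. Thus $P_uP_v\approx0$ along the edges between answer vertices. For $s\sim s'$ it follows that

$$P_{s,\alpha}\approx P_{s,\alpha}\sum_{\alpha'}P_{s',\alpha'}\approx P_{s,\alpha}P_{s',\alpha}\approx\sum_{\alpha'}P_{s,\alpha'}P_{s',\alpha}\approx P_{s',\alpha}.$$

By (13), $P_{s,\alpha}\approx\bar P_{x(s),\alpha}$, where the bar denotes the average over the slots of a question.

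Let $\Lambda_x=\sum_\alpha\alpha\bar P_{x,\alpha}$. Let $\Pi_{x,\alpha}$ be its spectral projection onto the eigenvalues whose nearest point in $\{1,\dots,4\}$ is $\alpha$, with ties broken downward. These projections form a strategy. Counting each question once per slot,

$$(\Lambda_x-\alpha I)\bar P_{x,\alpha}\approx\sum_{\alpha'}(\alpha'-\alpha)\bar P_{x,\alpha'}\bar P_{x,\alpha}\approx0.$$

Since $\|(I-\Pi_{x,\alpha})\bar P_{x,\alpha}\|_2\le2\|(\Lambda_x-\alpha I)\bar P_{x,\alpha}\|_2$, we get $\Pi_{x,\alpha}\bar P_{x,\alpha}\approx\bar P_{x,\alpha}$, and $\Pi_{x,\alpha}\bar P_{x,\alpha'}\approx0$ for $\alpha'\ne\alpha$. Therefore

$$\Pi_{x,\alpha}\approx\Pi_{x,\alpha}\sum_{\alpha'}\bar P_{x,\alpha'}\approx\bar P_{x,\alpha}.$$

The losing pairs are edges, so the expected loss of this random strategy is $o(1)$. For a small absolute $\delta_0$, some realization has loss below $10^{-4}$. By Theorem 2, the machine halts. ∎

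## Appendix C: Proof of Proposition 4

Assume (3). We construct matrices that satisfy (1).

Put $\theta=r^{-1/2}$ and $\eta_\ell=1-a_\ell^{-2}$, so that $\eta\le\eta_\ell\le3\eta$. We take $r\ge16$, and $\lambda$ so close to one that $\eta\le r^{-2}$. Constants in $O(\cdot)$ depend only on $\Delta$, and $\operatorname{avg}$ denotes the average over $\mathcal V$. Set

$$e_v=\eta+(\gamma_v+\gamma_{v'})/\eta .$$

By (3), $\operatorname{avg}e_v\le2\eta$.

Write $Y_\ell=S_\ell+Z_\ell$, where $S=(A+B)X$. Let $m_v(s)$ be the MMSE of $S_v$ from a Gaussian observation at SNR $s$. Let $m_v^W(s)$ be the MMSE when $W_v$ is also given. Both are nonincreasing and at most $1/s$.

We use the I-MMSE identity [14]: the derivative of $I(S;\sqrt sS+Z|C)$ in $s$ is $n/2$ times the MMSE of $S$ given the observation and $C$.

*Step 1: the eavesdropper's imitation.* Since $B_{\ell\ell}=0$ and $|b_\ell|=1$, the observation $E_\ell$ determines both $(BX)_\ell$ and $X_\ell+b_\ell^TZ$. It therefore determines

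$$\tilde Y_\ell=S_\ell+a_\ell\,b_\ell^TZ,$$

which is an observation of $S_\ell$ at SNR $1-\eta_\ell$.

Put $y_\ell=\iota_\ell/\log a_\ell\le2\iota_\ell/\eta_\ell$, and define

$$z_v=\frac1{\eta_v}\int_{1-\eta_v}^1\Big[\Big(\frac1{1-\eta_v}-m_v(s)\Big)+\big(m_v^W(s)-m_v^W(1)\big)\Big]ds.$$

Both terms of the integrand are nonnegative. The I-MMSE identity gives $\iota_v-\gamma_v\le\frac12\int_{1-\eta_v}^1(m_v-m_v^W)\,ds$, and hence

$$y_v\le1-m_v^W(1)-z_v+O(e_v).\tag{14}$$

For the partner, $\tilde Y_{v'}$ together with an independent observation at SNR $\eta$ is equivalent to $Y_{v'}$. Thus $\iota_{v'}\le\gamma_{v'}+\frac\eta2\operatorname{mmse}(S_{v'}|E_{v'})$.

Given $E_{v'}$, the only unknown input is $X_{v'}$. It enters $S_{v'}$ with gain $a_{v'}$ and $S_v$ with gain one. Also, $E_{v'}$ determines $(Y_v,W_v)$. So $\operatorname{mmse}(S_{v'}|E_{v'})\le a_{v'}^2m_v^W(1)$, and

$$y_{v'}\le m_v^W(1)+O(e_v).\tag{15}$$

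The second condition in (3) reads

$$r\operatorname{avg}(y_v+y_{v'})+\operatorname{avg}(w_vy_v)\ge r+\tfrac58-\tfrac{\delta_0}2.$$

By (14) and (15), $y_v+y_{v'}\le1-z_v+O(e_v)$ and $y_v\le1+O(e_v)$. Since $r\eta\le\theta^2$, it follows that

$$\operatorname{avg}z_v=O(\theta^2),\qquad\operatorname{avg}(w_vy_v)\ge\tfrac58-\tfrac{\delta_0}2-O(\theta^2).\tag{16}$$

Put $s_v=1-\eta_v+\theta\eta_v$ and $s_v^*=1-\eta_v/2$. The first term in $z_v$ is nondecreasing in $s$, and the second is nonincreasing. Therefore

$$\frac1{1-\eta_v}-m_v(s_v^*)\le2z_v,\qquad m_v^W(s_v)-m_v^W(1)\le z_v/\theta.\tag{17}$$

*Step 2: the matrices.* Let $\zeta$ be standard Gaussian and independent of $(W,X)$. Define the function

$$\phi_v(y,w)=\mathbb E\big[\zeta\,\big|\,S_v+\zeta/\sqrt{s_v}=y,\ W_v=w\big],$$

and the random matrix

$$D_v=\mathbb E\big[\phi_v(S_v+\zeta/\sqrt{s_v},W_v)\,\zeta^T\,\big|\,W,X\big].$$

The function $\phi_v$ is smooth in $y$. It and its derivative grow polynomially, because $S_v$ has finite second moment. Gaussian integration by parts gives

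$$D_v=I-s_v\,\mathbb E\big[\operatorname{Cov}(S_v\,|\,S_v+\zeta/\sqrt{s_v},W_v)\,\big|\,W,X\big].$$

So $D_v$ is symmetric and $D_v\preceq I$. Moreover,

$$\tau(D_v)=\|\phi_v\|^2=1-s_vm_v^W(s_v),$$

and Bessel's inequality gives $\tau(D_v^2)\le\|\phi_v\|^2=\tau(D_v)$.

By (14) and (17), $\tau(D_v)\ge y_v-z_v/\theta-O(e_v)$. With (16), this gives

$$\operatorname{avg}\big(w_v\tau(D_v)\big)\ge\tfrac58-\tfrac{\delta_0}2-O(\theta).\tag{18}$$

*Step 3: the eavesdropper cannot predict $\phi_v$.* Let $E_v^+$ consist of $E_v$ and an independent observation of $S_v$ at SNR $\theta\eta_v$. Since $\operatorname{mmse}(S_v|E_v)\le2$,

$$I(W_v;E_v^+)\le n(\gamma_v+\theta\eta_v).\tag{19}$$

Combining $\tilde Y_v$ with the new observation gives a sufficient statistic $Y_v^\sharp=S_v+\zeta/\sqrt{s_v}$, which is a function of $E_v^+$. We bound

$$\omega_v=\big\|\mathbb E[\phi_v(Y_v^\sharp,W_v)\,|\,E_v^+]\big\|.$$

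Write $\phi_v(Y_v^\sharp,W_v)=\mathbb E[\zeta|Y_v^\sharp]-\sqrt{s_v}\,\Xi$, where $\Xi=\mathbb E[S_v|Y_v^\sharp,W_v]-\mathbb E[S_v|Y_v^\sharp]$. By (17), the first term has squared norm $1-s_vm_v(s_v)\le2z_v$.

For the second term, draw $S'$ from the law of $S_v$ given $(Y_v^\sharp,W_v)$, conditionally independently of $E_v^+$. Let $Y'$ be an independent observation of $S'$ at SNR $\kappa_0=s_v^*-s_v\ge\eta_v/4$. By data processing and the I-MMSE identity,

$$I(W_v;E_v^+)\ge I(Y';E_v^+|Y_v^\sharp)=I(S';Y'|Y_v^\sharp)-I(S';Y'|E_v^+)\ge\frac{n\kappa_0}2\big[m_v(s_v^*)-\operatorname{mmse}(S'|E_v^+)\big].$$

Here $\operatorname{mmse}(S'|E_v^+)=m_v(s_v)-\|\mathbb E[\Xi|E_v^+]\|^2$, and $m_v(s_v)-m_v(s_v^*)\le2z_v$ by (17). Together with (19), this yields $\omega_v^2=O(z_v+\theta+e_v)$. Hence

$$\operatorname{avg}\omega_v^2=O(\theta).\tag{20}$$

*Step 4: two correlations on each edge.* Fix an edge $u<v$. Let $\zeta_u,\zeta_v$ be jointly Gaussian and standard, with cross-covariance $\kappa I$, and independent of $(W,X)$. Put

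$$g(\kappa)=\big\langle\phi_u(S_u+\zeta_u/\sqrt{s_u},W_u),\ \phi_v(S_v+\zeta_v/\sqrt{s_v},W_v)\big\rangle.$$

Expand both functions in Hermite polynomials, conditionally on $(W,X)$. Their linear terms are $D_u\zeta_u$ and $D_v\zeta_v$. By Mehler's formula, the terms of degree $i$ contribute with a factor $\kappa^i$. Since $\|\phi_u\|,\|\phi_v\|\le1$,

$$|g(\kappa)-g(0)-\kappa\,\tau(D_uD_v)|\le\kappa^2.\tag{21}$$

The observation $E_v$ determines $(Y_u,W_u)$. Add independent noise to $Y_u$ to lower its SNR to $s_u$. The standardized noises of this observation and of $Y_v^\sharp$ then have correlation

$$\kappa=B_{uv}\sqrt{s_u(1-\eta_v)/s_v}\in[\varepsilon/2,\,2\varepsilon].$$

Conditioning on $E_v^+$ and the added noise shows that $|g(\kappa)|\le\omega_v$.

Now exchange the roles of $u$ and $v$. Since $B_{vu}=0$, the same argument gives $|g(0)|\le\omega_u$. By (21),

$$|\tau(D_uD_v)|\le2\varepsilon+2(\omega_u+\omega_v)/\varepsilon.$$

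Summing over the edges, and using (20) and the degree bound, we obtain

$$\sum_{uv\in\mathcal E}|\tau(D_uD_v)|=O\big(\varepsilon+\sqrt\theta/\varepsilon\big)|\mathcal V|.\tag{22}$$

Choose $\varepsilon$ small, then $r$ large, and then $\lambda$ close to one, all in terms of $\delta_0$ and $\Delta$ only. Then (18) and (22) give (1), which contradicts Proposition 3(b). ∎
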